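\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathcal S}
\newcommand{\K}{\mathsf K}
\newcommand{\z}{\bm z}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trop}{\dagger}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

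\title[Exact tropicalization of cluster integrable systems]{Exact tropicalization of cluster integrable systems with irrational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster integrable systems have a non-autonomous deformation in which the product of the face weights is a parameter $q$. This deformation destroys the spectral curve. We show that when $q$ lies on the unit circle and is not a root of unity, the system has a conserved tropical spectral curve, with no limit taken. For Haar-distributed complex weights, this curve has exactly the same distribution as the spectral curve of Lebesgue-distributed tropical weights. Under a weak Diophantine condition, we also construct a point of its tropical Jacobian. This gives action-angle coordinates on an open set of full measure, for every Newton polygon, and exhibits the tropical cluster integrable system as a factor of the complex non-autonomous one.
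\end{abstract}

\maketitle

\section{Introduction}

The cluster integrable systems of Goncharov--Kenyon~\cite{GK} are solved by the spectral transform of Kenyon--Okounkov~\cite{KO}: cluster transformations preserve the spectral curve and translate its Jacobian~\cite{Fock,GI}. Their piecewise linear versions, which include periodic box-ball systems, are governed by tropical curves and tropical Jacobians~\cite{IT,ILP}. George~\cite{Geo} connected the two theories by computing the tropical limit of Fock's inverse spectral transform. In these works, the tropical objects describe the leading asymptotics of a degenerating family of weights.

In this paper, we show that tropical spectral data are \emph{exact} action-angle variables for a system with fixed complex weights. The system is obtained by replacing the relation $\prod_{\mathsf f}X_{\mathsf f}=1$ among the face weights with $\prod_{\mathsf f}X_{\mathsf f}=q^{\pm1}$. In genus one, cluster transformations then become $q$-Painlev\'e equations; see Bershtein--Gavrylenko--Marshakov~\cite{BGM}. We take $|q|=1$, which amounts to placing the dimer model in a uniform magnetic flux. For almost every such $q$, we construct a map $\Lambda_q$ that makes the following diagram commute:
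\[
\begin{tikzcd}[column sep=9em,row sep=large]
\{\text{complex weights with flux $q$}\}
\arrow[r,dashed,"\text{cluster transformation}"]\arrow[d,"\Lambda_q"']
&\{\text{complex weights with flux $q$}\}\arrow[d,"\Lambda_q"]\\
\{\text{tropical spectral data}\}\arrow[r,"\text{translation}"]
&\{\text{tropical spectral data}\}
\end{tikzcd}
\]
The map is defined on an open set of full measure, preserves volume up to a constant, and is locally the real part of a holomorphic coordinate system. No smallness assumption is made on the weights or on the flux.

There are two main steps. The first is an exact identity at roots of unity. If $q$ has order $k$, then there is again a spectral curve, and its distribution is that of the usual spectral curve of the $k$-th powers of the weights. Letting $k\to\infty$ therefore takes an irrational limit on one side and a tropical limit on the other. The second step is a rigidity property at each vertex of the tropical curve. It lets us glue solutions of the Kasteleyn equation along the edges into a tropical line bundle in the sense of Mikhalkin--Zharkov~\cite{MZ}.

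Our analytic input is Avila's quantization of acceleration~\cite{Avi}, in the form proved by Avila--Jitomirskaya--Sadel~\cite{AJS}. Theorem~\ref{thm:A} below is essentially a geometric reformulation of their results; see also Ge--Jitomirskaya--You--Zhou~\cite{GJYZ} for Schr\"odinger operators. Our contribution lies in Theorems~\ref{thm:B} and~\ref{thm:C}.

We mention some other related work. Spectral curves at rational flux were connected with toric geometry by Hatsuda--Katsura--Tachikawa~\cite{HKT}, and integrals of $q$-Painlev\'e equations at roots of unity are discussed by Joshi--Roffelsen~\cite{JR}. The local theory of linear $q$-difference equations with $|q|=1$ is due to Di Vizio~\cite{DV}. In genus one, the symplectic leaves compactify to rational surfaces with an anticanonical cycle, and the existence of a pluriharmonic exhaustion near this cycle is a question in Ueda theory; see Koike~\cite{Koi} and Chen--Filip--Sun--Tosatti--Zhang~\cite{CFSTZ}.

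\subsection{Main results}

Let $N$ be a convex lattice polygon with $g\ge1$ interior lattice points, let $G$ be a minimal bipartite graph on the torus with Newton polygon $N$, and let $\X=H^1(G,\C^\times)$ be the torus of complex edge weights modulo gauge equivalence. We take $G$ to be a fence (Section~\ref{sec:fence}). Any other minimal graph with Newton polygon $N$ is related to $G$ by moves~\cite[Theorem~2.5]{GK}, and the results transfer to the Zariski-open set of its weights on which the moves are defined.

Regard the Kasteleyn matrix $\K(z,w)$ as a matrix over the algebra with relation $wz=qzw$. Its \emph{amoeba} is the set of $x\in\R^2$ such that $\K$ has no inverse given by Laurent series converging near $(\log|z|,\log|w|)=x$. For $q=1$, this is the amoeba of the spectral curve. From now on, $|q|=1$ and $q$ is not a root of unity.

\begin{theorem}[cf.~Theorem~\ref{thm:curve}]\label{thm:A}
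For every $[\wt]\in\X$, the amoeba of $\K$ is a tropical curve $\Sigma^\trop$ with Newton polygon $N$. It depends continuously on $[\wt]$ and is preserved by all cluster transformations.
\end{theorem}

\begin{theorem}[cf.~Theorem~\ref{thm:law}]\label{thm:B}
The image of Haar measure on $\X$ under $[\wt]\mapsto\Sigma^\trop$ does not depend on $q$. It equals the image of Lebesgue measure on tropical weights under the map that assigns to them their tropical spectral curve. It is concentrated on smooth tropical curves, and its density is a constant times the determinant of the tropical period matrix.
\end{theorem}

Thus, the set $\X_\sm$ of weights for which $\Sigma^\trop$ is smooth is open and has full measure. Let $\Sp^\trop$ be the space of triples $(\Sigma^\trop,[D^\trop],\nu^\trop)$ consisting of a smooth tropical curve with Newton polygon $N$, a divisor class of degree $g$, and a labeling $\nu^\trop$ of the unbounded edges by zig-zag paths. Write $\alpha^\trop$ for the endpoint of the edge labeled by $\alpha$. A cluster transformation $\varphi$ permutes the zig-zag paths and displaces each $\alpha$ by an integer $n_\alpha$. We assume that
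\begin{equation}\label{eq:dio}
\lim_{k\to\infty}\tfrac1k\log|q^k-1|=0,
\end{equation}
which excludes a set of $q$ of Hausdorff dimension zero. Our main result is:

\begin{theorem}\label{thm:C}
If \eqref{eq:dio} holds, then there is a real-analytic submersion
\[
\Lambda_q:\X_\sm\to\Sp^\trop,\qquad [\wt]\mapsto(\Sigma^\trop,[D^\trop],\nu^\trop),
\]
with the following properties.
\begin{enumerate}
\item For every cluster transformation $\varphi$, wherever its moves are defined,
\[
\Lambda_q(\varphi[\wt])=\Bigl(\Sigma^\trop,\ \bigl[D^\trop+\textstyle\sum_\alpha n_\alpha\alpha^\trop\bigr],\ \nu^\trop\circ\varphi^{-1}\Bigr).
\]
\item Locally, the tropical Casimirs, the interior coefficients of $\Sigma^\trop$ and the Abel image of $D^\trop$ are the real parts of holomorphic coordinates $(\log C,a,b)$ on $\X$ with
\[
\{a_p,a_{p'}\}=0,\qquad\{a_p,b_{p'}\}=\delta_{pp'}.
\]
Cluster transformations are affine in these coordinates.
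\item $\Lambda_q$ sends Haar measure to a positive multiple of Lebesgue measure on $\Sp^\trop$. In particular, its image is open and has full measure.
\end{enumerate}
\end{theorem}

Composing $\Lambda_q$ with the tropical Fock map of~\cite{Geo} gives a map from complex weights to tropical weights that intertwines the birational and the piecewise linear dynamics (Corollary~\ref{cor:fock}). We do not construct angle variables on the null set $\X\setminus\X_\sm$ or when \eqref{eq:dio} fails, and we do not determine the topology of the fibers of $\Lambda_q$.

\subsection{Organization of the paper}

In Section~\ref{sec:back}, we set up the dimer model with flux. In Section~\ref{sec:curve}, we construct the tropical spectral curve, and in Section~\ref{sec:law}, we compute its distribution. In Section~\ref{sec:div}, we construct the divisor class. Finally, in Section~\ref{sec:main}, we prove Theorem~\ref{thm:C} and combine it with the tropical Fock map.

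\section{Dimers with flux and tropical spectral data}\label{sec:back}

\subsection{Fences}\label{sec:fence}

Let $N_\Z$ and $N_\Z^\circ$ be the sets of lattice points and interior lattice points of $N$. Let $r$ be the number of boundary lattice points, which is also the number of zig-zag paths, and let $d:=2g+r-1=\dim\X$. After a change of basis, the points of $N_\Z$ have distinct second coordinates. We translate $N$ so that its lowest vertex has height $0$ and its highest vertex is $(0,n)$.

We identify an $n\times n$ matrix $Y(z)$ of Laurent series with the $n$-periodic $\Z\times\Z$ matrix given by $Y_{a,b+kn}=[z^k]Y_{ab}(z)$. A \emph{layer} is a periodic matrix whose nonzero entries occupy either one diagonal $\{(a,a+s)\}$, or the main diagonal together with the translates of one position $(a,a\pm1)$. Its determinant is a monomial, and any two positions $(a,b)$, $(a',b')$ in its support satisfy
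\begin{equation}\label{eq:noncross}
(a-a')(b-b')\ge0.
\end{equation}
A \emph{fence} is a graph on the torus whose Kasteleyn matrix $\K$ is the matrix of a system
\[
\phi_j-J_j\phi_{j-1}=0\quad(1\le j<l),\qquad w\phi_0-J_l\phi_{l-1}=0,
\]
where $J_1,\dots,J_l$ are layers. Their entries are the edge weights, with the Kasteleyn signs absorbed. Gaussian elimination reduces $\K$ to
\[
w-A(z),\qquad A:=J_l\cdots J_1\in\mathrm{GL}_n(\C[z^{\pm1}]).
\]
By Fock--Marshakov~\cite{FM}, there is a minimal fence $G$ with Newton polygon $N$; see also~\cite{GG}. We fix one. The torus $\X$ is the quotient of the torus of layer entries by gauge transformations.

For commuting $z,w$, write $\det(w-A(z))=\sum_{p\in N_\Z}c_p\z^p$. Then $c_p$ is a signed sum of the weights $\wt(M)$ of the perfect matchings $M$ of class $p$. For a zig-zag path $\alpha$, let $u_\alpha$ be the primitive outward normal to its side of $N$. For $u=(u_1,u_2)$, let $u^\perp:=(u_2,-u_1)$. We use two standard facts about minimal graphs; see~\cite{GK,Boc}.
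\begin{itemize}
\item[(D1)] Each vertex of $N$ is the class of exactly one matching. The zig-zag paths of a side are disjoint alternating cycles for the matching at either end of the side, and the matchings on that side are obtained by switching along subsets of them. Hence, the terms of $\det(w-A)$ on the side form a monomial times $\prod_\alpha(1-\z^{u_\alpha^\perp}/C_\alpha)$. The \emph{Casimirs} $C_\alpha$ are monomials in the weights, and $\prod_\alpha C_\alpha=(-1)^r$.
\item[(D2)] The Goncharov--Kenyon bracket on $\X$ is translation invariant. Its symplectic leaves are the components of the level sets of the Casimirs, and they have dimension $2g$.
\end{itemize}
On a fence, this bracket is induced, up to an overall sign, by the following one. If $t,t'$ are entries in the same row or column of a layer and the other index of $t'$ is the larger one, then $\{\log t,\log t'\}=\frac12$. All other pairs commute.

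\subsection{The Lax equation}

For a periodic matrix $Y$, let $Y_+$ be its strictly upper triangular part plus half of its diagonal, and let $Y_-:=Y-Y_+$. Let $\tau(Y)$ be the constant term of $\tr Y(z)$. If $Y(z)$ is holomorphic near a circle centered at $0$, then $Y_+$ extends holomorphically inside the circle, and $Y_-$ extends outside it, including to $\infty$. The following is a version of the usual $r$-matrix formula; cf.~\cite{FM}.

\begin{lemma}\label{lem:lax}
Let $|\epsilon|=1$, and let $H$ be a holomorphic function on an open subset of $\X$. Suppose that $\delta H=\tau(YA^{-1}\delta A)$, where $Y$ is holomorphic near a circle and $Y(\epsilon z)A(z)=A(z)Y(z)$. Then the Hamiltonian vector field $\{\cdot,H\}$ lifts to the layer entries as
\[
\dot A(z)=Y_+(\epsilon z)A(z)-A(z)Y_+(z)=-Y_-(\epsilon z)A(z)+A(z)Y_-(z).
\]
\end{lemma}

\begin{proof}
Put $Y_0=Y$, $Y_j=J_jY_{j-1}J_j^{-1}$ and $\Gamma_j=Y_{j-1}J_j^{-1}$. Then $\delta H=\sum_j\tau(\Gamma_j\,\delta J_j)$. Dropping the index $j$, we have
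\[
\bigl((J\Gamma)_+J-J(\Gamma J)_+\bigr)_{ab}
=\tfrac12\sum_{a',b'}\bigl(\operatorname{sgn}(a'-a)-\operatorname{sgn}(b-b')\bigr)J_{ab'}\Gamma_{b'a'}J_{a'b}.
\]
By \eqref{eq:noncross}, only terms with $a'=a$ or $b'=b$ contribute, and their sum is $\{J_{ab},H\}$. Thus, $\dot J_j=(Y_j)_+J_j-J_j(Y_{j-1})_+$. These terms telescope in $\dot A$, and $Y_l(z)=Y(\epsilon z)$.
\end{proof}

\subsection{Flux and cluster transformations}\label{sec:flux}

Fix $q^{1/2}$. Let $\mathcal A$ be the algebra with basis $\z^m$, $m\in\Z^2$, and product
\[
\z^m\z^{m'}=q^{-\det(m,m')/2}\z^{m+m'}.
\]
The elements $z=\z^{(1,0)}$ and $w=\z^{(0,1)}$ satisfy $wz=qzw$, and we regard $\K$ as a matrix over $\mathcal A$. Each edge of $G$ now carries a monomial of $\mathcal A$. The \emph{holonomy} of a closed path of length $2j$ is $(-1)^j$ times the ordered alternating product of these monomials. The holonomy of a face $\mathsf f$ is a scalar $-X_{\mathsf f}$, and $\prod_{\mathsf f}X_{\mathsf f}=q^{\pm1}$.

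In the presence of flux, we define $C_\alpha$ by writing the holonomy of $\alpha$, suitably oriented, as $\z^{u_\alpha^\perp}/C_\alpha$. This multiplies the Casimir in (D1) by a fixed power of $q^{1/2}$. It depends on a choice of lift of $\alpha$ to the plane: translating the lift conjugates the holonomy by a monomial, and multiplies $C_\alpha$ by an arbitrary integer power of $q$. We fix lifts.

The moves are defined by Gaussian elimination in $\K$, as usual. For a spider move, we first multiply rows and columns by monomials so that the edges of the square face carry scalars, which is possible since its holonomy is a scalar. The face weights then mutate by the usual rule, and the holonomies of lifted zig-zag paths are preserved. A \emph{cluster transformation} $\varphi$ is a sequence of moves and isotopies from $G$ to itself. It acts birationally on $\X$ and permutes the zig-zag paths, and
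\begin{equation}\label{eq:shift}
C_{\varphi(\alpha)}(\varphi[\wt])=q^{-n_\alpha}C_\alpha([\wt]).
\end{equation}
Up to an overall sign, the integers $n_\alpha$ are the displacements of the lifts, as in~\cite{FM,GI}.

Consider the solutions of $(w-A)F=0$ in vectors of formal bi-infinite series $F=\sum_jf_j(z)w^j$. By elimination, they are the same as the solutions of $\K F=0$. They form a right $\mathcal A$-module. The equation reads $f_{j-1}(qz)=A(z)f_j(z)$, so $F$ is determined by $f=f_0$, which is arbitrary. In terms of $f$, the action is
\begin{equation}\label{eq:action}
(f\cdot z)(z)=zf(z),\qquad (f\cdot w)(qz)=A(z)f(z).
\end{equation}

\begin{lemma}\label{lem:gauge}
If $A'$ corresponds to $\varphi[\wt]$, then $A'(z)=B(qz)A(z)B(z)^{-1}$ for some $B\in\mathrm{GL}_n(\C[z^{\pm1}])$.
\end{lemma}

\begin{proof}
Gaussian elimination identifies the two modules of solutions by left multiplication with matrices over $\mathcal A$, in both directions. Each $f_{-j}(q^jz)$ is a Laurent polynomial matrix times $f_0(z)$, so these maps act on $f_0$ by Laurent polynomial matrices. They commute with \eqref{eq:action}.
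\end{proof}

\subsection{Tropical spectral data}

We use the max convention. Let
\[
\B^\trop:=\bigl\{(C^\trop,h)\in\R^r\times\R^{N_\Z^\circ}\ \big|\ \textstyle\sum_\alpha C^\trop_\alpha=0\bigr\}.
\]
A point of $\B^\trop$ determines a tropical polynomial $\max_{p\in N_\Z}(h_p+\ip{p,x})$. Its boundary coefficients are concave along each side, and are fixed by requiring that $h_{(0,n)}=0$ and that the unbounded edges lie on the lines $\ip{u_\alpha^\perp,x}=C_\alpha^\trop$. This also labels the unbounded edges. Let $\hull:\B^\trop\to\B^\trop$ replace the coefficients by their least concave majorant. This map is Lipschitz and does not change the tropical curve $\Sigma^\trop$.

The curve is \emph{smooth} if its dual subdivision is a unimodular triangulation. Smooth curves form a finite union $\B^\trop_\sm$ of open cones. The map $\hull$ is the identity on $\B^\trop_\sm$ and sends no other point there. For a smooth curve, let $U_p$ be the component of $\R^2\setminus\Sigma^\trop$ in which the term $p$ dominates. For $p\in N^\circ_\Z$, let $\omega_p^\trop$ be the unit clockwise flow around $U_p$. With $\ell(e)$ denoting lattice length, the tropical period matrix is
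\[
\Pi^\trop_{pp'}=\sum_{e\text{ bounded}}\ell(e)\,\omega_p^\trop(e)\,\omega^\trop_{p'}(e).
\]
Fix a base vertex on each cone. The Abel map $\mu^\trop=\int\bm\omega^\trop$ identifies divisor classes of any given degree with $\R^g/\Pi^\trop\Z^g$~\cite{MZ}. The vertices of $\Sigma^\trop$ and the matrix $\Pi^\trop$ depend linearly on $(C^\trop,h)$. So $(C^\trop,h,\mu^\trop(D^\trop))$ are local coordinates on $\Sp^\trop$, and their Lebesgue measure is globally defined.

\section{The tropical spectral curve}\label{sec:curve}

\subsection{Lyapunov exponents}

Let $A^{(k)}(z):=A(q^{k-1}z)\cdots A(z)$. The Lyapunov exponents $L_1(x_1)\ge\dots\ge L_n(x_1)$ are defined by
\[
L^j(x_1):=L_1(x_1)+\dots+L_j(x_1)=\lim_{k\to\infty}\frac1k\int_0^1\log\bigl\|{\textstyle\bigwedge^j}A^{(k)}(e^{x_1+2\pi\mathrm it})\bigr\|\,dt.
\]
This definition also makes sense at roots of unity.

\begin{theorem}[{\cite[Theorems~1.2, 1.5 and 6.1]{AJS}}]\label{thm:AJS}
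Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item $L^j(x_1)$ is jointly continuous at $(q,A)$ as a function of the rotation and of the matrix.
\item If $L_j(x_1)>L_{j+1}(x_1)$ and $L^j$ is affine near $x_1$, then over the circle $\log|z|=x_1$ there is a dominated invariant splitting $\C^n=E^+\oplus E^-$, where $E^+$ carries the $j$ largest exponents. It persists under perturbation and is holomorphic in $z$ and in $A$.
\end{enumerate}
\end{theorem}

Here, invariance means that $A(z)E^\pm(z)=E^\pm(qz)$. By unique ergodicity, the exponential growth rates on $E^\pm$ are bounded by their extreme Lyapunov exponents, uniformly in $z$.

\subsection{Roots of unity}

Let $q_k$ be a primitive $k$-th root of unity, and form $A^{(k)}$ with $q_k$ in place of $q$. Since $A^{(k)}(q_kz)$ is conjugate to $A^{(k)}(z)$, we can write
\[
\det(W-A^{(k)}(z))=P_k(Z,W)=\sum_pc_p^{(k)}Z^{p_1}W^{p_2},\qquad Z=z^k.
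\]
Throughout, $\kappa$ denotes a positive constant depending only on $G$.

\begin{lemma}\label{lem:cover}
The coefficient $c_p^{(k)}$ is a sum of at most $\kappa^k$ terms. Each is a root of unity times the product of the weights of $k$ matchings of $G$ whose classes have average $p$. For each matching $M$ of class $p$, exactly one term is proportional to $\wt(M)^k$. The Newton polygon of $P_k$ is $N$, and its sides factor as in \textup{(D1)}, with each $C_\alpha$ replaced by a root of unity times $C_\alpha^k$.
\end{lemma}

\begin{proof}
$P_k(z^k,W)$ is the characteristic polynomial of a $k$-fold cover of $G$, with weights multiplied by roots of unity. A matching of the cover projects to a $k$-regular bipartite multigraph, which is a union of $k$ matchings by K\"onig's theorem. Only the full preimage of $M$ projects to $kM$. For the last claim, apply (D1) to the cover and group the factors coming from the lifts of each $\alpha$. For generic weights, each group is invariant under $z\mapsto q_kz$, and so it is a binomial of the stated form.
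\end{proof}

Let $\B:=\{(C,c)\in(\C^\times)^r\times\C^{N^\circ_\Z}\mid\prod_\alpha C_\alpha=(-1)^r\}$. A point of $\B$ determines a polynomial with Newton polygon $N$, top coefficient $1$, and sides as in (D1). Thus, $P_k$ defines a map $s_k:\X\to\B$. We write $\Log_k:=\frac1k\log|\cdot|$, which takes values in $\B^\trop$ when all $c_p\ne0$. The composition $\hull\circ\Log_k$ is defined on all of $\B$.

\subsection{The amoeba}

For $x\in\R^2$, let $\mathcal O_x$ be the algebra of series $\sum_mf_m\z^m$ such that $\sum_m|f_m|e^{\ip{m,x}+\varepsilon|m|}<\infty$ for some $\varepsilon>0$. The amoeba is the set of $x$ for which $\K$, or equivalently $w-A$, is not invertible over $\mathcal O_x$. On each component of its complement, the inverse is given by a single series.

The constant term $\tau$ of the matrix trace is a trace over $\mathcal O_x$. Let $\partial_i\z^m=m_i\z^m$. The \emph{winding vector} of an invertible matrix $T$ is $(\tau(T^{-1}\partial_1T),\tau(T^{-1}\partial_2T))$. It is additive under products and locally constant in $x$.

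\begin{theorem}\label{thm:curve}
The function $P^\trop(x):=\sum_{j=1}^n\max(x_2,L_j(x_1))$ is the tropical polynomial of a unique point $s_q([\wt])=(C^\trop,h)\in\hull(\B^\trop)$ with $C_\alpha^\trop=\log|C_\alpha|$. Moreover:
\begin{enumerate}
\item If $q_k\to q$, then $\hull\circ\Log_k\circ s_k\to s_q$ pointwise.
\item $s_q$ is continuous, and $P^\trop$ is invariant under cluster transformations.
\item The amoeba is the corner locus $\Sigma^\trop$ of $P^\trop$. On its complement, the winding vector of $w-A$ is $\nabla P^\trop$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $P^\trop(x)=\max_j(L^j(x_1)+(n-j)x_2)$. Let $P^\trop_k$ be the same function for $q_k$. For $q_k$, the number $kL^j$ is the circle average of $\log\rho_j(z)$, where $\rho_j$ is the product of the $j$ largest moduli of eigenvalues of $A^{(k)}(z)$. Let $e_j(Z)$ be the coefficient of $W^{n-j}$ in $P_k$. Then $|e_j|\le2^n\rho_j$, and Jensen's formula gives
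\[
\max_j\rho_je^{(n-j)kx_2}\le\sum_j|e_j|e^{(n-j)kx_2}.
\]
Since $e_j$ has bounded degree, the circle average of $\log|e_j|$ is within $O(1)$ of the logarithm of its largest term. Hence,
\[
P_k^\trop(x)=\max_{p\in N_\Z}\bigl(\tfrac1k\log|c_p^{(k)}|+\ip{p,x}\bigr)+O(1/k).
\]
By Lemma~\ref{lem:cover}, the concave majorants of these coefficients stay bounded, and on the boundary of $N$ they converge to the values determined by $C^\trop$. By Theorem~\ref{thm:AJS}(1), $P_k^\trop\to P^\trop$. A tropical polynomial determines its concave coefficients, so this proves the first assertion and (1). Continuity follows from Theorem~\ref{thm:AJS}(1) in the same way, and invariance follows from Lemma~\ref{lem:gauge}.

Let $x\notin\Sigma^\trop$. Then $L_j(x_1)>x_2>L_{j+1}(x_1)$ for some $0\le j\le n$, with the evident conventions at the ends, and $L^j$ is affine near $x_1$. Choose a holomorphic frame $B(z)$ adapted to $E^+\oplus E^-$ on a thin annulus. Then
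\[
B(qz)^{-1}(w-A)B(z)=(w-A^+)\oplus(w-A^-).
\]
The two blocks are inverted in $\mathcal O_x$ by the series
\[
-\sum_{i\ge0}\bigl((A^+)^{-1}w\bigr)^i(A^+)^{-1}\qquad\text{and}\qquad\sum_{i\ge0}(w^{-1}A^-)^iw^{-1}.
\]
The contributions of $B(qz)$ and $B(z)$ to the winding vector cancel. From the two series, its second component is $n-j$. Its first component is the winding number of $\det A^+$, which is the slope of $L^j$. So it equals $\nabla P^\trop(x)$.

Conversely, if $w-A$ is invertible at $x$, then its winding vector is constant near $x$. So $\nabla P^\trop$ is constant on a dense subset of a neighborhood of $x$, and $x\notin\Sigma^\trop$.
\end{proof}

\section{Distribution of the tropical spectral curve}\label{sec:law}

Write $y:=\log|[\wt]|\in H^1(G,\R)\cong\R^d$. We normalize Haar measure $\vol$ on $\X$ to be Lebesgue measure in $y$ times the uniform probability measure on the phases. Let $\mathbb E_y$ denote the average over the phases.

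\subsection{Tropical weights}

Regard $y$ as a tropical edge weight. Its tropical spectral curve is given by the point $s^\trop(y)\in\B^\trop$ whose coordinates are the tropical Casimirs and the maximal weights $c_p^\trop(y)$ of matchings of class $p$. The map $s^\trop$ is piecewise linear and positively homogeneous. The first assertion below is known; see~\cite{IU,Boc}.

\begin{lemma}\label{lem:generic}
For $y$ outside finitely many hyperplanes, $s^\trop(y)\in\B^\trop_\sm$. Consequently, $\hull\circ s^\trop=s^\trop$. Moreover, $|s^\trop(y)|\ge|y|/\kappa$.
\end{lemma}

\begin{proof}
At a vertex $x$ of the tropical curve, the matchings maximizing $y(M)+\ip{[M],x}$ span a face of the matching polytope that projects onto the dual cell. If this projection is not injective, then $y$ satisfies one of finitely many nontrivial linear conditions. Otherwise, the face is two-dimensional, so the union of its matchings has cycle rank two. Each component of this union is a single edge or is $2$-connected. Apart from isolated edges, the union therefore consists of two disjoint cycles or of a theta graph. Disjoint cycles on a torus have dependent homology classes, so it is a theta graph. This graph has three matchings, and two of its cycles have intersection number $\pm1$. Thus, the cell is a unimodular triangle. The second claim follows by continuity.

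Suppose that $s^\trop(y)=0$. Then all matchings have weight at most $0$, and those at the vertices of $N$ have weight $0$. By (D1), every edge belongs to one of the latter. Their average is therefore in the relative interior of the matching polytope, whose tangent space is $H_1(G,\R)$. The linear function $y$ is maximal at this point, so $y=0$. Homogeneity gives the last claim.
\end{proof}

Let $\pi_k:\X\to\X$ raise all layer entries to the $k$-th power.

\begin{lemma}\label{lem:conc}
Let $\Phi$ be $\Log_k\circ s_k$ or $\Log_k\circ s_1\circ\pi_k$. Then $\mathbb E_y\exp(|\Phi-s^\trop(y)|/\kappa)\le\kappa$ for all $k$ and $y$. The same bound holds for $\hull\circ\Phi$ and for $s_q$.
\end{lemma}

\begin{proof}
The Casimir coordinates agree exactly. Let $f$ be the coefficient of $s_k$ or of $s_1\circ\pi_k$ indexed by $p$. By Lemma~\ref{lem:cover} and the concavity of $c^\trop(y)$, we have $\frac1k\log|f|\le c_p^\trop(y)+\kappa$.

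As a function of the phases of the layer entries, $f$ is a polynomial of degree at most $k$ in each variable, with a coefficient of modulus $e^{kc_p^\trop(y)}$. Consider first a polynomial $f_1(t)$ in one variable of degree at most $k$, with roots $t_i$ and Mahler measure $\mathsf M$. Then
\[
|f_1(t)|=\mathsf M\prod_i\frac{|t-t_i|}{\max(1,|t_i|)},
\]
and every coefficient of $f_1$ has modulus at most $2^k\mathsf M$. By H\"older's inequality, the circle average of $|f_1|^{-1/2k}$ is at most an absolute constant times $|\gamma|^{-1/2k}$, for any coefficient $\gamma$. Applying this to one variable at a time gives $\mathbb E_y|f|^{-1/2k}\le\kappa e^{-c_p^\trop(y)/2}$. This proves the bound for $\Phi$.

The map $\hull$ is Lipschitz and fixes $s^\trop(y)$. The bound for $s_q$ follows from Theorem~\ref{thm:curve}(1) and Fatou's lemma.
\end{proof}

\subsection{An exact identity at roots of unity}

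A generic point of $\B$ defines a smooth curve $\Sigma=\{P=0\}$ of genus $g$ in the toric surface of $N$. The forms
\[
\omega_p=\frac{Z^{p_1}W^{p_2}\,dZ}{ZW\,\partial_WP},\qquad p\in N_\Z^\circ,
\]
are a basis of its holomorphic differentials. Define a measure on $\B$ by
\[
\mathfrak m:=\det\Bigl(\frac{\mathrm i}2\int_\Sigma\omega_p\wedge\overline{\omega_{p'}}\Bigr)\cdot\mathrm{Lebesgue}(c)\cdot\mathrm{Haar}(C).
\]

\begin{lemma}\label{lem:liouville}
We have $(s_k)_*\vol=\gamma_k\mathfrak m$ for a constant $\gamma_k>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:generic} and~\ref{lem:conc}, the map $\Log_k\circ s_k$ takes values arbitrarily deep inside a cone of $\B_\sm^\trop$. So for generic weights, $\Sigma=\{P_k=0\}$ is smooth of genus $g$. Let $\widetilde\Sigma\to\Sigma$ be the cover on which $z=Z^{1/k}$ is defined. Let $\psi$ be the eigenvector of $A^{(k)}(z)$ with eigenvalue $W$, normalized by $\chi(\psi)=1$ for a generic linear form $\chi$. Its poles $\zeta_i\in\widetilde\Sigma$ are simple and lie away from $z=0,\infty$. The class of the image of $\sum_i\zeta_i$ in $\Sigma$ defines a rational map from $\X$ to the relative Picard variety over $\B$. We compute its derivative along the Hamiltonian field $V_p$ of $c_p^{(k)}$ by the standard residue argument.

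Let $P_{>j}$ be the part of $P_k$ of degree greater than $j$ in $W$, and put
\[
\beta_p:=-kZ^{-p_1}W^{-p_2}P_{>p_2}(Z,W).
\]
Expanding the adjugate of $W-A^{(k)}$ in powers of $W$ gives $\delta c_p^{(k)}=\tau(YA^{-1}\delta A)$ with $Y=\beta_p(z^k,A^{(k)}(z))$. Here, the $k$ factors of $A^{(k)}$ contribute equally. By Lemma~\ref{lem:lax}, $\dot A^{(k)}=[Y_+,A^{(k)}]$. So $V_p$ is tangent to the fibers of $s_k$, and
\[
\dot\psi=Y_+\psi-\rho\psi,\qquad\rho:=\chi(Y_+\psi)=\beta_p-\chi(Y_-\psi).
\]
The function $\rho$ has poles only at the $\zeta_i$, with principal parts $-\dot\zeta_i/(\zeta-\zeta_i)$, and over $z=\infty$, where $\rho-\beta_p$ is regular. The residue theorem gives
\[
\sum_i\omega_{p'}(\dot\zeta_i)=\sum_{z=\infty}\res(\beta_p\omega_{p'}).
\]
For fixed $Z$, the form $W^{p_2'-p_2-1}(P_{>p_2}/P_k)\,dW$ is regular at $W=0$. Its residue at $W=\infty$ is $-\delta_{p_2p_2'}$, because $p_2'<n$. Summing over the sheets therefore turns $\beta_p\omega_{p'}$ into $-k^2\delta_{p_2p_2'}Z^{p_1'-p_1}dz/z$, and
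\begin{equation}\label{eq:velocity}
\sum_i\omega_{p'}(\dot\zeta_i)=k^2\delta_{pp'}.
\end{equation}

In particular, the $V_p$ are independent. By (D2), they span the tangent spaces of a generic fiber of $s_k$, and the map to the relative Picard variety is dominant and generically finite. On a leaf, the top power of the symplectic form is a constant times $\bigwedge_pdc_p^{(k)}\wedge\Theta$, where $\Theta$ is the $g$-form on the fibers dual to the $V_p$. By \eqref{eq:velocity}, $\Theta$ is the pullback of $k^{-2g}\bigwedge_p\omega_p$ from the Jacobian. The volume of the Jacobian with respect to $\bigwedge_p\omega_p$ is the determinant in $\mathfrak m$. Integrating over the fibers proves the lemma.
\end{proof}

\begin{proposition}\label{prop:identity}
For every primitive $k$-th root of unity, $(s_k)_*\vol=(s_1\circ\pi_k)_*\vol$.
\end{proposition}

\begin{proof}
The two sides are $\gamma_k\mathfrak m$ and $k^{-d}\gamma_1\mathfrak m$. By Lemmas~\ref{lem:generic} and~\ref{lem:conc}, as $R\to\infty$, each of them gives the set $\{|\Log_k|\le R\}$ the mass
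\[
(1+o(1))\,R^d\cdot\mathrm{Lebesgue}\{y:|s^\trop(y)|\le1\}.
\]
The last factor is finite and positive, so the constants are equal.
\end{proof}

\subsection{The irrational limit}

\begin{theorem}\label{thm:law}
There is a constant $\gamma>0$, independent of $q$, such that
\[
(s_q)_*\vol=(s^\trop)_*\mathrm{Lebesgue}=\gamma\,\mathbf 1_{\B^\trop_\sm}\det\Pi^\trop\,dC^\trop\,dh.
\]
\end{theorem}

\begin{proof}
Let $f$ be continuous with compact support on $\B^\trop$. By Proposition~\ref{prop:identity},
\[
\int\mathbb E_y\,f(\hull\Log_ks_k)\,dy=\int\mathbb E_y\,f(\hull\Log_ks_1\pi_k)\,dy.
\]
Let $q_k\to q$. The function on the left tends to $f(s_q)$. For generic $y$, each class contains a unique matching of maximal weight, so the function on the right tends to $f(s^\trop(y))$. By Lemmas~\ref{lem:generic} and~\ref{lem:conc}, both averages are $O(e^{-|y|/\kappa})$, uniformly in $k$. Dominated convergence gives the first equality. By Lemma~\ref{lem:generic}, the measure is concentrated on $\B^\trop_\sm$.

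On $\B^\trop_\sm$, it is the limit of $k^{-d}\gamma_1(\Log_k)_*\mathfrak m$. Let $\Log_k(C,c)$ range over a compact subset of $\B^\trop_\sm$. Over a bounded neighborhood of a vertex of $k\Sigma^\trop$, three terms of $P$ dominate, and the forms $c_p\omega_p$ have bounded $L^2$-norm. Over an edge $e$ with primitive direction $u$, at distance $t$ from the vertices, two terms dominate with relative error $O(e^{-t/\kappa})$. There the curve is a cylinder, and
\[
c_p\omega_p=\pm\bigl(\omega_p^\trop(e)+O(e^{-t/\kappa})\bigr)\,d\log(Z^{m_1}W^{m_2}),\qquad\ip{m,u}=1,
\]
with a sign independent of $p$. Hence, uniformly in the phases,
\[
\frac{\mathrm i}2\int_\Sigma c_p\omega_p\wedge\overline{c_{p'}\omega_{p'}}=2\pi k\,\Pi^\trop_{pp'}+O(1);
\]
compare~\cite{Iwa} and~\cite[Section~5]{Geo}. Passing to the coordinates $\Log_k$ contributes a factor $k^{g+r-1}$. Since $d=2g+r-1$, the powers of $k$ cancel, and the second equality follows.
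\end{proof}

\begin{example}
Take the polygon of the running example of~\cite{Geo}, in the coordinates used there, and the polynomials
\[
\max\{0,\ h-x_2,\ 1-2x_2,\ -x_1-2x_2,\ x_1-2x_2\}.
\]
The curve is smooth for $h>\frac12$, and its cycle has length $8h$. For these tropical Casimirs and every irrational flux, the density in Theorem~\ref{thm:law} is proportional to $h$ on $(\frac12,\infty)$. There is no atom at $h=\frac12$, where the hole closes.
\end{example}

\section{The tropical divisor}\label{sec:div}

From now on, we assume \eqref{eq:dio} and take $[\wt]\in\X_\sm$. By our choice of coordinates, $\Sigma^\trop$ has no vertical edges. A \emph{section over an interval $I$} is a holomorphic map from the annulus $\{\log|z|\in I\}$ to $\C^n$. Monomials act on sections on the right by \eqref{eq:action}.

Each region $U_p$ gives a splitting $E^+\oplus E^-$ over its projection to the $x_1$-axis. For an edge $e$ with primitive direction $u$, let $E_e$ be the intersection of $E^+$ for the region below $e$ with $E^-$ for the region above $e$. It is an invariant holomorphic bundle of rank $|u_1|$ over the projection $I_e$ of the interior of $e$. All its Lyapunov exponents equal the height of $e$. In the same way, a vertex $v=(v_1,v_2)$ gives a bundle $E_v$ over a neighborhood of $v_1$. On either side of $v_1$, it is the direct sum of the $E_e$ for the edges leaving $v$ on that side.

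\subsection{Edges}

An \emph{eigensection} on $e$ is a nonzero section $\psi$ of $E_e$ such that
\[
\psi\z^{u^\perp}=\lambda(\psi,u)\,\psi
\]
for a scalar $\lambda(\psi,u)$. The commutation relations give
\begin{equation}\label{eq:eigen}
\lambda(\psi\z^m,u)=q^{\ip{m,u}}\lambda(\psi,u),\qquad\lambda(\psi,-u)=\lambda(\psi,u)^{-1}.
\end{equation}

\begin{lemma}\label{lem:edge}
\leavevmode
\begin{enumerate}
\item There is an eigensection $\psi$ over $I_e$, and $\log|\lambda(\psi,u)|=\ip{u^\perp,x}$ for $x\in e$. Over a compact subinterval, $\psi$ can locally be chosen holomorphic in the weights.
\item The sections $\psi w^j$, $0\le j<|u_1|$, form a frame of $E_e$. Hence, every section of $E_e$ over a subinterval has a unique expansion in the $\psi\z^m$, $m\in\Z^2/\Z u^\perp$, and every eigensection is a scalar multiple of one of them.
\item If $e$ is the unbounded edge labeled by $\alpha$, then $\lambda(\psi,u_\alpha)\in C_\alpha q^\Z$.
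\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m'$ with $\ip{m',u}=-1$, and put $z'=\z^{m'}$ and $w'=\z^{u^\perp}$, so that $w'z'=qz'w'$. In the coordinates $(\ip{m',x},\ip{u^\perp,x})$, the interior of $e$ is $I\times\{\eta\}$. Write $\K=\sum_j\K_j(z')w'^j$. For $\log|\zeta|\in I$, let $\K$ act on sequences by
\[
(\K_\zeta\phi)_i=\sum_j\K_j(q^i\zeta)\phi_{i+j}.
\]
Let $\mathsf G^\pm$ be the inverses of $\K$ in the two regions adjacent to $e$. For small $\varepsilon>0$, the operator $\mathsf G_\zeta^\pm$ inverts $\K_\zeta$ on sequences that are $O(e^{i(\eta\pm\varepsilon)})$.

Let $S_\zeta$ be the space of solutions of $\K_\zeta\phi=0$ that are $O(e^{i\eta+\varepsilon|i|})$ for all $\varepsilon>0$. Let $\vartheta$ be multiplication by the indicator of $i\ge0$, and put
\[
Q_\zeta:=(\mathsf G_\zeta^+-\mathsf G^-_\zeta)[\K_\zeta,\vartheta].
\]
The commutator has finitely many nonzero entries, so $Q_\zeta$ has finite rank and its image lies in $S_\zeta$. For $\phi\in S_\zeta$, we have $\mathsf G^+_\zeta[\K_\zeta,\vartheta]\phi=\vartheta\phi$ and $\mathsf G^-_\zeta[\K_\zeta,\vartheta]\phi=(\vartheta-1)\phi$. Thus, $Q_\zeta$ is a holomorphic family of projections onto $S_\zeta$. Since $\sum_i(\vartheta_{i+j}-\vartheta_i)=j$, the circle average of its trace is
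\[
\tau\Bigl((\mathsf G^+-\mathsf G^-)\sum_jj\,\K_j(z')w'^j\Bigr).
\]
This is the $w'$-component of the jump of the winding vector across $e$. It equals $1$ by Theorem~\ref{thm:curve}(3) and smoothness. So $S$ is a holomorphic line bundle on an annulus.

Choose a nowhere vanishing section $\phi$ of $S$. The shift maps $S_\zeta$ to $S_{q\zeta}$, so $\phi_{i+1}(\zeta)=\lambda(\zeta)\phi_i(q\zeta)$ with $\lambda$ holomorphic and nowhere zero. Write $\lambda(\zeta)=\lambda_0\zeta^s\exp\sum_{j\ne0}b_j\zeta^j$. By \eqref{eq:dio}, the series $\sum_{j\ne0}b_j\zeta^j/(q^j-1)$ converges on the same annulus. Multiplying $\phi$ by its exponential, we get $\lambda(\zeta)=\lambda_0\zeta^s$. Then $|\phi_i(\zeta)|=|\lambda_0\zeta^s|^i|\phi_0(q^i\zeta)|$, and the growth condition forces $s=0$ and $|\lambda_0|=e^\eta$. The formal series
\[
F:=\phi_0(z')\sum_{i\in\Z}\lambda_0^{-i}w'^i
\]
is nonzero and satisfies $\K F=0$ and $Fw'=\lambda_0F$. Its coefficient of $\z^m$ is $O(e^{-\ip{m,x}})$ for every interior point $x$ of $e$. So the corresponding vector $\psi=f_0$ from Section~\ref{sec:flux} converges over $I_e$, and $\psi\z^{u^\perp}=\lambda_0\psi$. Every step can locally be performed holomorphically in the weights.

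Put $\varrho=|u_1|$. The eigenvalue equation says that $\psi w^\varrho$ is a constant times $z^a\psi$, where $a=\pm u_2$ is prime to $\varrho$. So the sections $\psi w^j$, $0\le j<\varrho$, define an equivariant map to $\C^n$ from a trivial bundle of rank $\varrho$ with a cyclic cocycle. All vectors of this bundle grow at the rate given by the height of $e$, which has slope $a/\varrho$ in $x_1$. Hence, the image lies in $E_e$. The rank of the map drops on a discrete set invariant under $z\mapsto qz$, so it is constant. If the kernel has rank $\varrho'$, then $\varrho'a/\varrho$ is the winding number of the determinant of its cocycle, and so is an integer. Since $\psi\ne0$, we get $\varrho'=0$. This proves (1) and the first claim in (2). The rest of (2) follows from Laurent expansion and \eqref{eq:eigen}.

For (3), take $u=u_\alpha$, so that the annulus is a punctured disk around $\zeta=0$. By duality for the assignment problem, we can multiply the rows and columns of $\K$ by powers of $z'$ so that $\K$ is polynomial in $z'$ and $\det\K|_{z'=0}$ is the sum over the matchings on the side of $\alpha$. By (D1), the nonzero roots of this determinant are the Casimirs of that side, multiplied by integer powers of $q$. Exactly one of them has modulus $e^\eta$. So $\K_\zeta$ remains invertible at $\zeta=0$ on the two weighted spaces, and $Q_\zeta$ extends holomorphically to $\zeta=0$. We may thus take $\phi$ holomorphic and nonzero at $0$. Then $\lambda_0=\lambda(0)$ is that root.
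\end{proof}

\subsection{Vertices}

Let $v$ be a vertex with edges $e_1,e_2,e_3$ in counterclockwise order and outgoing primitive directions $u^1,u^2,u^3$. Choose eigensections $\psi_i$ on $e_i$. For $\bm j\in\Z^3$, let $H(\bm j)$ be the space of sections of $E_v$ near $v_1$ whose component in $E_{e_i}$ involves only the $\psi_i\z^m$ with $\ip{m,u^i}\le j_i$, for each $i$. We call $\ip{m,u^i}$ the \emph{index} of such a term.

\begin{lemma}\label{lem:vertex}
There is a least value of $j_1+j_2+j_3$ for which $H(\bm j)\ne0$. For every $\bm j$ with this sum, $H(\bm j)$ is spanned by one section $f_v$. The term $\psi_{v,e_i}$ of index $j_i$ in $f_v$ is nonzero for each $i$, and
\begin{equation}\label{eq:vertex}
\prod_{i=1}^3\lambda(\psi_{v,e_i},u^i)=-q^{-1/2}.
\end{equation}
The triple $(\psi_{v,e_i})_i$ is canonical up to multiplying all three sections by the same $t\z^m$, $t\in\C^\times$. It can locally be chosen holomorphic in the weights.
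\end{lemma}

\begin{proof}
On $e_i$, the eigensections with indices in $(j_i-|u^i_1|,j_i]$ form a frame. The other allowed terms are obtained from them by multiplying by positive powers of $z$ if $e_i$ points left, and of $z^{-1}$ if it points right. Use these frames to glue $E_v$ to trivial bundles on disks around $0$ and $\infty$. We obtain a vector bundle on $\mathbb P^1$ whose space of sections is $H(\bm j)$. Raising one $j_i$ by $1$ raises its degree by $1$, and raises $\dim H(\bm j)$ by at most $1$.

The monomial $\z^m$ maps $H(\bm j)$ isomorphically to $H(\bm j+(\ip{m,u^i})_i)$. By smoothness, these shifts are all the integer vectors with sum zero. So $\dim H(\bm j)$ depends only on $j=j_1+j_2+j_3$. It is positive for $j\gg0$ by Riemann--Roch. It is zero for $j\ll0$, since the spaces $H(-i,-i,-i)$ are nested and finite-dimensional and have zero intersection.

Replace the $\psi_i$ by monomial multiples so that the least sum is $0$, and take $\bm j=\bm 0$. Then $\dim H(\bm 0)=1$, and minimality shows that all three terms $\psi_{v,e_i}$ are nonzero. For $j\ge0$, the multiples of $f_v$ with shifts $(i,-i,0)$, $0\le i\le j$, are independent elements of $H(j,0,0)$. So the dimension is exactly $j+1$. For large $j$, it equals the Euler characteristic of the bundle, which is therefore $j+1$ for all $j$. At $j=0$, we get $h^0=1$ and $h^1=0$. This gives holomorphic dependence on the weights.

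The vectors $m=-(u^3)^\perp$ and $m'=(u^2)^\perp$ have shifts $(1,-1,0)$ and $(1,0,-1)$. The sections $f_v\z^m$ and $f_v\z^{m'}$ span $H(1,0,0)$, so $f_v=tf_v\z^m+t'f_v\z^{m'}$ for some scalars $t,t'$. The terms of highest index on the three edges give
\[
t\psi_{v,e_1}\z^m=-t'\psi_{v,e_1}\z^{m'},\qquad
\psi_{v,e_2}=t'\psi_{v,e_2}\z^{m'},\qquad
\psi_{v,e_3}=t\psi_{v,e_3}\z^m.
\]
Since $\z^m\z^{-m'}=q^{1/2}\z^{(u^1)^\perp}$, the three eigenvalues are $-q^{-1/2}t'/t$, $1/t'$ and $t$.
\end{proof}

\subsection{The divisor class}

On the unbounded edge labeled by $\alpha$, let $\psi_\alpha$ be an eigensection with $\lambda(\psi_\alpha,u_\alpha)=C_\alpha$. It exists and is unique up to a scalar by Lemma~\ref{lem:edge}. A \emph{tropical section} assigns to every eigensection $\psi$ on every edge $e$ a continuous piecewise linear function $\sigma(\psi)$ on $e$ with integer slopes, such that:
\begin{itemize}
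\item $\sigma(t\psi\z^m)(x)=\sigma(\psi)(x)+\log|t|+\ip{m,x}$.
\item At each vertex $v$, the three functions $\sigma(\psi_{v,e})$ take the same value.
\item Each $\sigma(\psi_\alpha)$ is eventually constant.
\end{itemize}
The first rule is consistent by Lemma~\ref{lem:edge}(1), and the second does not depend on the choice of $f_v$. Tropical sections exist, since on each edge we only prescribe the behavior at the ends.

Define a divisor $D^\trop$ as follows. Its coefficient at an interior point of an edge is the sum of the outgoing slopes of any $\sigma(\psi)$. Its coefficient at a vertex $v$ is the sum of the outgoing slopes of the $\sigma(\psi_{v,e})$, which is independent of $f_v$ because $u^1+u^2+u^3=0$. Finally, we move all points on unbounded edges to the endpoints of those edges. Two tropical sections differ by a continuous piecewise linear function that is eventually constant. So the class $[D^\trop]$ is well defined.

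For a bounded edge $e$ oriented from $v$ to $v'$, and for the unbounded edge $e$ labeled by $\alpha$, write
\begin{equation}\label{eq:transition}
\psi_{v',e}=t_e\,\psi_{v,e}\z^{m_e},\qquad\text{respectively}\qquad\psi_\alpha=t_e\,\psi_{\alpha^\trop,e}\z^{m_e}.
\end{equation}
Let $u_e$ be the primitive direction of $e$, pointing outward if $e$ is unbounded.

\begin{lemma}\label{lem:abel}
The degree of $D^\trop$ is constant on $\X_\sm$. Moreover,
\begin{equation}\label{eq:abel}
\mu^\trop(D^\trop)=\sum_{e=vv'\text{ bounded}}\bigl(\log|t_e|+\ip{m_e,v'}\bigr)\,\bm\omega^\trop(e)+\mu^\trop(D_0),
\end{equation}
where $D_0$ is a combination of vertices whose integer coefficients depend only on the $m_e$.
\end{lemma}

\begin{proof}
The slopes on $e$ contribute $-\ip{m_e,u_e}$ to the degree. Multiplying \eqref{eq:vertex} over the $2\operatorname{Area}(N)$ vertices and using \eqref{eq:eigen}, we get
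\[
(-q^{-1/2})^{2\operatorname{Area}(N)}=q^{\deg D^\trop}\prod_\alpha C_\alpha.
\]
The product of the Casimirs is constant and $q$ is not a root of unity, so the degree is constant.

Choose $\sigma$ with $\sigma(\psi_{v,e})(v)=0$ at all vertices. On $e=vv'$, the function $\sigma(\psi_{v,e})$ changes by $-\log|t_e|-\ip{m_e,v'}$. The divisor of a piecewise linear function on the segment $e$ has Abel image equal to minus its increment times $\bm\omega^\trop(e)$. The remaining contribution of $e$ is $-\ip{m_e,u_e}v'$. An unbounded edge contributes $-\ip{m_e,u_e}\alpha^\trop$.
\end{proof}

Changing the lift of one zig-zag path changes the degree by an arbitrary integer. We choose the lifts so that $\deg D^\trop=g$, and define
\[
\Lambda_q([\wt]):=(\Sigma^\trop,[D^\trop],\nu^\trop).
\]

\section{Action-angle coordinates}\label{sec:main}

\subsection{Hamiltonian flows}

Let $p\in N_\Z^\circ$. Choose a vertical line that meets $U_p$ and contains no vertex. Near the corresponding circle, let $Y$ be the projection onto $E^+$ along $E^-$ for the region $U_p$. Choose a frame adapted to the splitting that is holomorphic in $z$ and in the weights, and let $A^+$ be the block of the cocycle on $E^+$. Let $a_p$ be the constant term of $\log(z^{-p_1}\det A^+)$. This is a locally defined holomorphic function, and
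\[
\operatorname{Re}a_p=h_p,\qquad\delta a_p=\tau(YA^{-1}\delta A).
\]
In the second formula, the two terms coming from the variation of the frame cancel, because they differ by $z\mapsto qz$. Let $V_p:=\{\cdot,a_p\}$. Since $da_p=2\partial h_p$, this vector field is defined on all of $\X_\sm$.

\begin{proposition}\label{prop:flow}
The flow of $V_p$ for a small complex time $t$ preserves $(C^\trop,h)$ and changes $\mu^\trop(D^\trop)$ by $-(\operatorname{Re}t)\,\bm e_p$, where $\bm e_p$ is the standard basis vector.
\end{proposition}

\begin{proof}
Along the flow, solve $\dot B_+=Y_+B_+$ and $\dot B_-=-Y_-B_-$ with $B_\pm|_{t=0}=1$. The matrix $B_+$ is holomorphic and invertible on and inside the circle, and $B_-$ is so on and outside it. By Lemma~\ref{lem:lax},
\[
A_t(z)=B_\pm(qz)A_0(z)B_\pm(z)^{-1}
\]
on the respective domains. So all Lyapunov exponents are preserved, as are the Casimirs. On the circle, $Y_t=B_-Y_0B_-^{-1}$, and therefore
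\[
\frac d{dt}(B_-^{-1}B_+)=B_-^{-1}Y_tB_+=Y_0B_-^{-1}B_+,\qquad B_+=B_-e^{tY_0}.
\]
We may transport the sections $f_v$ by $B_+$ for the vertices to the left of the line, and by $B_-$ for those to its right. Orient the bounded edges from left to right. In \eqref{eq:transition}, no $m_e$ changes. The number $t_e$ is multiplied by $e^{-t}$ for the bounded edges that cross the line above $U_p$, since $Y_0$ is the identity on their bundles. It is unchanged for the other bounded edges. The sum of $\omega_{p'}^\trop(e)$ over the edges crossing a vertical ray going up from $U_p$ is $\delta_{pp'}$. Now apply \eqref{eq:abel}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) The matrix $B$ of Lemma~\ref{lem:gauge} identifies the bundles, the eigensections and the sections $f_v$ of $[\wt]$ with those of $\varphi[\wt]$. Only the sections $\psi_\alpha$ change. By \eqref{eq:shift} and \eqref{eq:eigen}, the new section on the edge of $\alpha$ is $\psi_\alpha\z^m$ with $\ip{m,u_\alpha}=-n_\alpha$. A tropical section for $[\wt]$ becomes one for $\varphi[\wt]$ after we increase its slope by $n_\alpha$ at a point of this edge. This adds $n_\alpha\alpha^\trop$ to $D^\trop$.

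(2) By Lemmas~\ref{lem:edge} and~\ref{lem:vertex}, we can locally take the $m_e$ constant and the $t_e$ holomorphic. The vertices are linear in $(C^\trop,h)$. So \eqref{eq:abel} shows that $\mu^\trop(D^\trop)=\operatorname{Re}b$ for a holomorphic vector $b$. Proposition~\ref{prop:flow} gives
\[
V_pa_{p'}=0,\qquad V_pb_{p'}=-\delta_{pp'},
\]
which are the stated brackets. They imply that $(a,b)$ are coordinates on each leaf. Together with $r-1$ of the $\log C_\alpha$, they are therefore coordinates on $\X$. In particular, $\Lambda_q$ is a real-analytic submersion. By (1), a cluster transformation acts linearly on the real parts of these coordinates. It therefore acts on the coordinates by the same linear map, up to adding imaginary constants.

(3) Let $f$ be a smooth function on $\Sp^\trop$ with small compact support. Extend $F:=f\circ\Lambda_q$ by zero. Since $s_q$ is continuous, $F$ is smooth on $\X$. Let $V$ be the real vector field generating the real-time flow of $V_p$. It preserves $\vol$ by (D2). We claim that
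\begin{equation}\label{eq:parts}
\int_\X VF\,d\vol=0.
\end{equation}
Let $\chi_R$ be a cutoff function of $y$ that equals $1$ for $|y|\le R$, vanishes for $|y|\ge2R$, and has bounded gradient. In logarithmic coordinates, $|V|=O(|\nabla h_p|)$, so
\[
\Bigl|\int\chi_R\,VF\,d\vol\Bigr|=\Bigl|\int F\,V\chi_R\,d\vol\Bigr|
=O\Bigl(\int_{\operatorname{supp}F\cap\{R\le|y|\le2R\}}|\nabla h_p|\,d\vol\Bigr).
\]
As the support of $f$ is small, one point $x$ lies in $U_p$ for all the curves involved. Near $\operatorname{supp}F$, we then have $h_p=L^{n-p_2}(x_1)-p_1x_1$. The right side is a plurisubharmonic function on all of $\X$, and it is $O(1+|y|)$. By the Caccioppoli inequality for bounded subharmonic functions, the $L^2$-norm of its gradient over $\{|y|\le2R\}$ grows polynomially in $R$. By Lemmas~\ref{lem:generic} and~\ref{lem:conc}, the volume of $\operatorname{supp}F\cap\{|y|\ge R\}$ decays exponentially. By Cauchy--Schwarz, the error term tends to zero. Finally, $VF$ is bounded by Proposition~\ref{prop:flow} and its support has finite volume, so \eqref{eq:parts} follows.

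By Proposition~\ref{prop:flow} and \eqref{eq:parts}, the measure $(\Lambda_q)_*\vol$ is invariant under translations of the tropical Jacobians. By Theorem~\ref{thm:law}, its projection to $\B^\trop_\sm$ has density $\gamma\det\Pi^\trop$. Since $\det\Pi^\trop$ is the Lebesgue volume of $\R^g/\Pi^\trop\Z^g$, the measure is $\gamma$ times Lebesgue measure.
\end{proof}

\subsection{Tropical weights}

Let $\mathcal F$ assign to a point of $\Sp^\trop$ the tropical face weights given by the tropical Fock formula of~\cite[Section~6]{Geo}. This formula is continuous on $\Sp^\trop$. It depends only on the class of $D^\trop$, because the quasi-periodicity terms of the tropical theta function cancel around a face. By~\cite[Theorem~6.1]{Geo}, if positive Puiseux weights have a smooth tropical spectral curve, then $\mathcal F$ sends their tropical spectral datum to the valuations of their face weights.

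Let $\varphi$ be a cluster transformation that fixes every zig-zag path; these form a subgroup of finite index. Let $\varphi^\trop$ be its piecewise linear action on tropical face weights. Without flux, $\varphi$ preserves the spectral curve and translates the divisor class by $\pm\sum_\alpha n_\alpha\alpha$, with a sign depending only on orientation conventions~\cite{Fock,GI}. Let $\iota:\Sp^\trop\to\Sp^\trop$ be the identity if the sign is positive. Otherwise, let $\iota$ replace $D^\trop$ by $2g\,\alpha_0^\trop-D^\trop$ for a fixed zig-zag path $\alpha_0$.

\begin{corollary}\label{cor:fock}
The map $T_q:=\mathcal F\circ\iota\circ\Lambda_q$ from $\X_\sm$ to tropical face weights is continuous, has dense image, and satisfies
\[
T_q\circ\varphi=\varphi^\trop\circ T_q.
\]
\end{corollary}

\begin{proof}
The image is dense by Theorem~\ref{thm:C}(3), Lemma~\ref{lem:generic} and~\cite[Theorem~6.1]{Geo}. By Theorem~\ref{thm:C}(1), it remains to show that $\mathcal F$ intertwines translation by $\pm\sum_\alpha n_\alpha\alpha^\trop$ with $\varphi^\trop$. This holds for data coming from positive Puiseux weights, because valuation commutes with subtraction-free maps and linear equivalence specializes to the tropical curve~\cite{Bak}. By continuity, it suffices to show that such data are dense.

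A smooth tropical curve with rational coefficients lifts to a family of Harnack curves by patchworking~\cite{Mik}. Any choice of one rational point on each $\partial U_p$, $p\in N^\circ_\Z$, lifts to a semialgebraic family of standard divisors. The positive spectral transform is a semialgebraic bijection~\cite{KO,BCdT}, so these lifts come from positive Puiseux weights. Finally, the Abel map from $\prod_p\partial U_p$ to the tropical Jacobian is a map of $g$-dimensional tori that induces an isomorphism on $H_1$, and so it is surjective.
\end{proof}

\end{document}
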